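\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\half}{\frac{1}{2}}
\newcommand{\thalf}{\tfrac{1}{2}}
\newcommand{\sym}{{\rm sym}}
\newcommand{\HH}{\mathbb{H}}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Hybrid subconvexity for twisted $L$-functions]{A short proof of hybrid subconvexity bounds for twisted $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Khan's hybrid subconvexity bound for $L(\half,f\times\chi)$, including its Weyl case, and of his second moment estimate. The argument rests on the mean value property of holomorphic functions, the Cauchy--Schwarz inequality and the divisor bound.
\end{abstract}

\maketitle

\section{Introduction}

For an automorphic $L$-function of analytic conductor $\mathfrak{q}$, the functional equation leads to the estimate
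\[
L(\thalf)\ll \mathfrak{q}^{\kappa+\epsilon}
\]
with $\kappa=\frac14$. Any smaller exponent is called subconvex, and the traditional benchmarks are the Burgess exponent $\frac{3}{16}$ and the Weyl exponent $\frac16$. For Dirichlet $L$-functions the first was reached by Burgess \cite{bur}, and the second by Conrey and Iwaniec \cite{coniwa} for real characters and by Petrow and Young \cite{petyou1,petyou2} in general. On $GL(2)$, Michel and Venkatesh \cite{micven} obtained a subconvex exponent in all aspects at once, but the Weyl exponent is known only in special families.

One such family consists of the twists $f\times\chi$ of a newform of level $q$ by a character of coprime modulus $p$. Bounds in which both parameters vary were given by Blomer and Harcos \cite{blohar} and by Hou and Chen \cite{houche}, among others. Khan \cite{kha} then proved a bound which is of Weyl strength when $p$ and $q$ have the same size. This note gives a simpler proof of his theorem.

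\begin{theorem}\label{main}
Let $q\ge 2$ and $p\ge 1$ be coprime integers. For every holomorphic newform $f$ of weight $k\ge 2$, level $q$ and trivial nebentypus, every primitive character $\chi$ modulo $p$, and every $\epsilon>0$,
\[
L(\thalf,f\times\chi)\ll_{k,\epsilon}(pq)^\epsilon\big(q^\half+p^\half\big).
\]
\end{theorem}

\noindent Taking $p$ and $q$ prime with $p^\epsilon\le q\le p^{2+\epsilon}$ gives \cite[Theorem 1.1]{kha}. The conductor is $qp^2$, so the bound is subconvex for $p^\delta\le q\le p^{2-\delta}$ with $\delta>0$ fixed, and it has $\kappa=\frac16$ for $q\asymp p$. The same argument recovers the second moment estimate \cite[Theorem 1.2]{kha}.

\begin{theorem}\label{2ndmoment}
With $p,q,k,\chi,\epsilon$ as above, let $B_k^*(q)$ be the set of normalized newforms of weight $k$, level $q$ and trivial nebentypus. Then
\[
\sum_{f\in B_k^*(q)}|L(\thalf,f\times\chi)|^2\ll_{k,\epsilon}(pq)^\epsilon(q+p).
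\]
\end{theorem}

We know of two earlier proofs. Khan's, for prime $p$ and $q$, uses the Petersson formula, Weil's bound for Kloosterman sums, two Poisson summations, stationary phase and reciprocity. Yang \cite[Theorem A]{yan} uses a regularized adelic relative trace formula. His result holds over number fields, for arbitrary conductors and uniformly in the weight, and it contains both theorems above. Only the proof is therefore claimed as new here.

That proof uses no trace formula, no summation formula and no estimate for oscillatory integrals. We write the central value as Hecke's integral, expand $\chi$ by Gauss sums, and take absolute values, which removes the character altogether. With $F(z)=(\Im z)^{k/2}|f(z)|$, what is left to estimate is
\[
p^{-\half}\sum_{0\le a<p}F\Big(\frac ap+iy\Big).
\]
The function $F$ has mean square $O(q^\epsilon)$ on a surface $\Gamma_0(q)\backslash\HH$ of area about $q$. When $p\asymp q$, the Weyl bound $p^{\half+\epsilon}$ will thus follow if the $p$ points $a/p+iy$ do not cluster on this surface. Close pairs of points give integer solutions of $uv-mc=p^2$ with $q\mid c$, and the divisor bound shows that there are few of these.

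The ingredients have precedents. Venkatesh \cite[Section 6]{ven} studied twists of a fixed form through the distribution of the points $a/p+iy$. Bounding a sum of values by an integral and a spacing condition is the idea of Gallagher's proof of the large sieve \cite{gal}, and controlling an automorphic form by counting matrices is standard in the sup-norm problem \cite{iwasar,hartem}. The closest work is that of Yang, who observed that for coprime conductors his regular orbital integrals can be estimated trivially \cite[Section 1.4]{yan}. Lemma \ref{count} below is an elementary counterpart of that estimate.

In what follows, implied constants depend at most on $k$ and $\epsilon$, and the value of $\epsilon>0$ may change from line to line.

\section{Preliminaries}

\subsection{Modular forms and $L$-functions}
Write $\Gamma=\Gamma_0(q)$ and $e(z)=e^{2\pi iz}$. Let $\rho$ be the hyperbolic distance on the upper half-plane $\HH$, and let $d\mu=y^{-2}\,dx\,dy$. For a form
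\[
g(z)=\sum_{n\ge1}a_g(n)n^{\frac{k-1}{2}}e(nz)
\]
in the space $S_k(q)$ of cusp forms of weight $k$ for $\Gamma$, the function
\[
G(z)=(\Im z)^{k/2}|g(z)|
\]
is $\Gamma$-invariant, and the Petersson norm is given by $\|g\|^2=\int_{\Gamma\backslash\HH}G^2\,d\mu$. Because $\chi$ is primitive, the twist of $g$ satisfies
\begin{equation}\label{gauss}
(g\times\chi)(z):=\sum_{n\ge1}\chi(n)a_g(n)n^{\frac{k-1}{2}}e(nz)=\frac{1}{\tau(\overline\chi)}\sum_{0\le a<p}\overline\chi(a)\,g\Big(z+\frac ap\Big),
\end{equation}
where the Gauss sum $\tau(\overline\chi)$ has absolute value $p^\half$.

The forms $f\in B_k^*(q)$ are mutually orthogonal and have real coefficients, with $a_f(1)=1$. We quote two standard facts about them, both of which are also used in \cite{kha}. The first is the functional equation of $L(s,f\times\chi)=\sum_n\chi(n)a_f(n)n^{-s}$ (see \cite[Chapter 7]{iwa} or \cite[Proposition 14.20]{iwakow}). In terms of $\Phi(y)=y^{k/2}(f\times\chi)(iy)$, it says that
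\begin{equation}\label{feq}
\Phi(y_0^2/y)=\eta\,\overline{\Phi(y)},\qquad\text{where } y_0=\frac{1}{pq^{1/2}},
\end{equation}
for a constant $\eta$ with $|\eta|=1$. The second is the Rankin--Selberg bound \cite[Section 5.12]{iwakow}
\begin{equation}\label{norm}
\|f\|^2\ll q^{1+\epsilon},
\end{equation}
which amounts to $L(1,\sym^2f)\ll q^\epsilon$ and involves neither $p$ nor $\chi$.

\subsection{Integral representation}
Define a linear functional on $S_k(q)$ by
\[
I(g)=\int_{y_0}^\infty (g\times\chi)(iy)\,y^{k/2}\,\frac{dy}{y}.
\]
For $f\in B_k^*(q)$, we split Hecke's integral at $y_0$ and apply \eqref{feq} to the lower part. This gives
\begin{equation}\label{hecke}
(2\pi)^{-k/2}\,\Gamma(\tfrac k2)\,L(\thalf,f\times\chi)=\int_0^\infty\Phi(y)\,\frac{dy}{y}=I(f)+\eta\,\overline{I(f)}.
\end{equation}

\subsection{Mean value inequality}
A cusp form cannot be large at many points unless those points cluster modulo $\Gamma$.

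\begin{lemma}\label{mean}
Let $z_0,\dots,z_{p-1}\in\HH$, and let $\mathcal N$ be the number of triples $(a,b,\gamma)$ with $0\le a,b<p$, $\gamma\in\Gamma$ and $\rho(\gamma z_a,z_b)\le1$. Then for all $g\in S_k(q)$,
\[
\sum_{0\le a<p}G(z_a)\ll \mathcal N^\half\,\|g\|.
\]
\end{lemma}

\begin{proof}
Let $D_a$ be the hyperbolic disc with centre $z_a$ and radius $\half$. It contains the Euclidean disc with centre $z_a$ and radius $\frac13\Im z_a$. On the latter we have $\Im w\asymp\Im z_a$, and the Euclidean mean of $g(w)$ is $g(z_a)$. Hence
\[
G(z_a)\ll\int_{D_a}G\,d\mu.
\]
Let $M(w)$ be the number of pairs $(b,\gamma)$ with $\gamma w\in D_b$. This function is $\Gamma$-invariant, and for any measurable $\Gamma$-invariant $\phi\ge0$, unfolding gives
\[
\int_{\Gamma\backslash\HH}\phi M\,d\mu=2\sum_a\int_{D_a}\phi\,d\mu,
\]
the factor $2$ coming from $\pm\gamma$. Taking $\phi=G$ and applying Cauchy--Schwarz, we get
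\[
\sum_aG(z_a)\ll\|g\|\Big(\int_{\Gamma\backslash\HH}M^2\,d\mu\Big)^\half.
\]
Taking $\phi=M$, we get
\[
\int_{\Gamma\backslash\HH}M^2\,d\mu=2\sum_{a,b,\gamma}\mu(\gamma D_a\cap D_b)\ll\mathcal N,
\]
since the discs have a fixed area and can meet only if $\rho(\gamma z_a,z_b)\le1$.
\end{proof}

\subsection{Conclusion of the set-up}
Both theorems reduce to the inequality
\begin{equation}\label{goal}
|I(g)|\ll (pq)^\epsilon\Big(1+\frac pq\Big)^\half\|g\|\qquad\text{for all } g\in S_k(q).
\end{equation}
Indeed, by \eqref{norm} and \eqref{hecke}, the case $g=f$ gives Theorem \ref{main}. For Theorem \ref{2ndmoment}, take
\[
g=\sum_{f\in B_k^*(q)}\frac{\overline{I(f)}}{\|f\|^2}\,f,\qquad\text{so that}\qquad I(g)=\|g\|^2=\sum_{f\in B_k^*(q)}\frac{|I(f)|^2}{\|f\|^2}.
\]
By \eqref{goal} the last sum is $O((pq)^\epsilon(1+p/q))$, and we conclude again by \eqref{norm} and \eqref{hecke}.

\section{Proof of Theorems \ref{main} and \ref{2ndmoment}}

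It remains to prove \eqref{goal}. We have $|I(g)|\le\mathcal I_1+\mathcal I_2$, where $\mathcal I_1$ and $\mathcal I_2$ are the integrals of $|(g\times\chi)(iy)|\,y^{k/2-1}$ over $y\ge 2/q$ and over $y_0\le y\le 2/q$ respectively. The second range may be empty.

\subsection{The case of large $y$}
If $\gamma\in\Gamma$ has lower left entry $c\ne0$ and $\Im z>1/q$, then $\Im\gamma z\le (c^2\,\Im z)^{-1}<1/q$. The other elements of $\Gamma$ act as integer translations. So the strip $0<x<1$, $y>1/q$ injects into $\Gamma\backslash\HH$, and
\[
\int_{1/q}^\infty\int_0^1|g(x+iy)|^2\,y^{k-2}\,dx\,dy\le\|g\|^2.
\]
By Cauchy--Schwarz and Parseval's identity,
\begin{align*}
|(g\times\chi)(2iy)|^2&\le\Big(\sum_{n\ge1}e^{-4\pi ny}\Big)\Big(\sum_{n\ge1}|a_g(n)|^2n^{k-1}e^{-4\pi ny}\Big)\\
&=\frac{1}{e^{4\pi y}-1}\int_0^1|g(x+iy)|^2\,dx.
\end{align*}
Replacing $y$ by $2y$ in $\mathcal I_1$ and applying Cauchy--Schwarz to the integral, we obtain
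\begin{equation}\label{large}
\mathcal I_1\le 2^{k/2}\Big(\int_{1/q}^\infty\frac{dy}{e^{4\pi y}-1}\Big)^\half\|g\|\ll(\log q)^\half\,\|g\|.
\end{equation}

\subsection{The case of small $y$}
Here we use Lemma \ref{mean} together with the following count.

\begin{lemma}\label{count}
Suppose that $y_0\le y\le 2/q$. For the points $z_a=a/p+iy$, $0\le a<p$, the number $\mathcal N$ in Lemma \ref{mean} satisfies
\[
\mathcal N\ll p+\frac{p^{2+\epsilon}}{q}.
\]
\end{lemma}

\begin{proof}
The matrix $\sigma_a=\left(\begin{smallmatrix}y&a/p\\0&1\end{smallmatrix}\right)$ sends $i$ to $z_a$. To a triple $(a,b,\gamma)$ counted by $\mathcal N$, with $\gamma=\left(\begin{smallmatrix}r&s\\c&t\end{smallmatrix}\right)$, we attach
\[
h=\sigma_b^{-1}\gamma\sigma_a=\begin{pmatrix}u/p&m/(p^2y)\\ cy&v/p\end{pmatrix}\in SL_2(\mathbb R),
\]
where $u,v,m$ are the integers
\[
u=rp-bc,\qquad v=tp+ac,\qquad m=sp^2+(ra-tb)p-abc.
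\]
The squares of the entries of $h$ add up to $2\cosh\rho(hi,i)=2\cosh\rho(\gamma z_a,z_b)$, which is at most $2\cosh1<4$. Therefore
\begin{equation}\label{system}
uv-mc=p^2,\qquad q\mid c,\qquad |u|,|v|\le2p,\qquad|m|\le2p^2y,\qquad|c|\le 2/y.
\end{equation}

Each $h$ comes from at most $\gcd(c,p)$ triples. To see this, note that $h$ determines $c$ and $v$, and the congruence $ac\equiv v\bmod p$ leaves at most $\gcd(c,p)$ values of $a$. Given $h$ and $a$, at most one $b$ makes $\gamma=\sigma_bh\sigma_a^{-1}$ integral, because $\sigma_{b'}\sigma_b^{-1}=\left(\begin{smallmatrix}1&(b'-b)/p\\0&1\end{smallmatrix}\right)$ is not integral for $0<|b'-b|<p$.

If $c=0$, then $u=v=\pm p$ and $p\mid m$. By \eqref{system} there are $O(1+py)$ such matrices $h$. They account for $O(p+p^2y)=O(p+p^2/q)$ triples.

Now fix $c\ne0$. The inequality $y_0\le2/q$ means that $q\le4p^2$, so $p^2y\ge pq^{-1/2}\ge\half$ and there are $O(p^2y)$ choices of $m$. For each of them the product $uv=p^2+mc$ is determined. It is nonzero since $q\mid c$ and $q\nmid p^2$, and it is at most $4p^2$ in absolute value. The divisor bound thus leaves $O(p^\epsilon)$ pairs $(u,v)$. Write $c=\pm qn$ with $n\ge 1$, so that $\gcd(c,p)=\gcd(n,p)$. The number of triples with $c\ne0$ is then
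\[
\ll p^{2+\epsilon}y\sum_{1\le n\le 2/(qy)}\gcd(n,p)\le p^{2+\epsilon}y\sum_{d\mid p}d\cdot\frac{2}{dqy}\ll\frac{p^{2+\epsilon}}{q}.\qedhere
\]
\end{proof}

By \eqref{gauss} and Lemmas \ref{mean} and \ref{count}, for $y_0\le y\le2/q$ we have
\[
y^{k/2}|(g\times\chi)(iy)|\le p^{-\half}\sum_{0\le a<p}G\Big(\frac ap+iy\Big)\ll p^\epsilon\Big(1+\frac pq\Big)^\half\|g\|.
\]
This range of $y$ has measure at most $\log 2p$ with respect to $dy/y$, so
\[
\mathcal I_2\ll p^\epsilon\Big(1+\frac pq\Big)^\half\|g\|.
\]
Together with \eqref{large}, this proves \eqref{goal}, and hence both theorems. \qed

\end{document}
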